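\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Oinf}{\mathcal{O}_\infty}
\newcommand{\cst}{\textit{C}*}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pf}{\noindent\textbf{Proof.}\ }

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[Filling families and multilinear polynomials]
{Filling families and values of multilinear polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element of a unital \cst-algebra that is not scalar in any simple
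quotient determines a filling family in the sense of Kirchberg and
Sierakowski. In a strongly purely infinite algebra we diagonalize this
family and deduce that the element is similar to a matrix with zero
diagonal. It is therefore a value of every non-zero multilinear
polynomial, and in particular a single commutator. This removes
simplicity from a recent theorem of Cui and Ma, and it identifies the
interior of the set of commutators. It also solves the
L'vov--Kaplansky problem for unital simple purely infinite
\cst-algebras: a non-zero multilinear polynomial either is surjective
or omits exactly the non-zero scalars.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A non-zero scalar is never a commutator $[x,y]=xy-yx$ in a unital
normed algebra, by the theorem of Wintner and Wielandt \cite{Wie}.
Brown and Pearcy showed that this is the only obstruction for operators
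on separable Hilbert space, once it is applied modulo the compact
operators \cite{BP1}. They did the same for factors of type III
\cite{BP2}. Call an element of a unital \cst-algebra \emph{nowhere
scalar} if its image in each simple quotient is not a scalar. Halpern
\cite{Ha} proved that the nowhere scalar elements of a properly infinite
von Neumann algebra are commutators. For properly infinite
\cst-algebras, Pop \cite{Pop} wrote every element as a sum of two
commutators. Cui and Ma \cite{CM} recently obtained a single commutator
for the non-scalar elements of a unital \emph{simple} purely infinite
\cst-algebra.

The commutator is the first interesting multilinear polynomial. The
problem of L'vov and Kaplansky asks whether the image $f(M_n)$ of a
multilinear polynomial $f$ in non-commuting variables must be $0$, the
scalars, the trace zero matrices or $M_n$; see the survey \cite{KMRY}.
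In infinite dimensions, Vitas \cite{Vi} proved surjectivity of all
non-zero multilinear polynomials on algebras that have a surjective
inner derivation. No unital \cst-algebra has one. For operator algebras
the results known to us concern sums of several values
\cite{Br,BS,Ro}. We answer the \cst-algebraic forms of both problems.

\begin{ques}\label{q}
Let $A$ be a unital strongly purely infinite \cst-algebra. Is every
nowhere scalar element of $A$ a commutator? If $A$ is simple, which
subsets of $A$ are images of multilinear polynomials?
\end{ques}

Strong pure infiniteness holds for simple purely infinite algebras and
for $\Oinf$-absorbing algebras \cite{BK,KR}. According to the preprint
\cite{OAI}, which our proofs do not use, it holds for all purely
infinite \cst-algebras.

Section \ref{sec:prel} recalls filling families and matrix
diagonalization from the work of Kirchberg and Sierakowski \cite{KS}.
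In Section \ref{sec:fill} we apply their method to a family built from
the off-diagonal corners of a single element $a$. The filling property
supplies enough corners to cover the primitive ideal space, and
diagonalization merges them into one. We say that $a$ has an
\emph{independent pair} if the row $(x\ \ ax)\in M_{1,2}(A)$ is left
invertible for some $x\in A$.

\begin{thm}\label{thm:pair}
An element of a unital strongly purely infinite \cst-algebra is nowhere
scalar if and only if it has an independent pair. These elements form
an open dense subset.
\end{thm}

In Section \ref{sec:hollow} we use an independent pair to remove the
diagonal of $a$. Moving diagonal entries by elementary similarities is
a classical device \cite{BP1,Fi}, and Cui and Ma \cite{CM} also use
matrices to pass from sums of commutators to a single one. We combine
this device with Pop's identity for two isometries.

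\begin{thm}\label{thm:hollow}
Suppose that an element $a$ of a unital \cst-algebra $A$ has an
independent pair. Then there are pairwise orthogonal idempotents
$e_1,\dots,e_6\in A$ with sum $1$ such that $e_iae_i=0$ for all $i$,
and each module $e_iA$ has a direct summand isomorphic to $A$.
\end{thm}

In Section \ref{sec:values} we solve polynomial equations block by
block. A polynomial is \emph{linear in $Y$} if each of its monomials
contains the variable $Y$ exactly once.

\begin{thm}\label{thm:values}
Let $A$ be a unital strongly purely infinite \cst-algebra.
\begin{itemize}
\item[(i)] If $f\neq0$ is linear in one of its variables, then $f(A)$
contains every nowhere scalar element, and $f(A)+f(A)=A$.
\item[(ii)] If $g$ is any non-constant polynomial, then $g(A)-g(A)$
contains every nowhere scalar element.
\item[(iii)] The interior of the set of commutators in $A$ is exactly
the set of nowhere scalar elements.
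\end{itemize}
\end{thm}

Section \ref{sec:simple} treats simple algebras, such as the Cuntz
algebras and the Calkin algebra.

\begin{thm}\label{thm:simple}
Let $A$ be a unital simple purely infinite \cst-algebra and let
$f\neq0$ be a multilinear polynomial. Then
$$f(A)=A\qquad\text{or}\qquad f(A)=(A\setminus\C1)\cup\{0\}.$$
The first case occurs if $f$ is not a sum of commutators of
polynomials. The second occurs if $f$ is a single such commutator.
\end{thm}

We also show that every operator on separable Hilbert space outside
$\C1+\mathcal K$ is a value of every non-zero multilinear polynomial
(Corollary \ref{cor:BH}).

Two things are left undecided. For non-simple $A$ we do not determine
which elements on the boundary of the set of commutators belong to that
set. Example \ref{ex:popa} shows that the obstruction of Wintner and
Wielandt does not settle this. In Theorem \ref{thm:simple} we give no
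criterion that selects the case for every sum of commutators; see
Example \ref{ex:sum}.

\section{Notation and preliminary results}\label{sec:prel}

Throughout, $A$ is a non-zero unital \cst-algebra and $A_+$ is its
positive cone. Each non-zero quotient of $A$ has a simple quotient, so
a nowhere scalar element is non-scalar in all non-zero quotients.
Polynomials have complex coefficients and non-commuting variables. The
set $f(A)$ of values of a polynomial is invariant under similarity.

We use strong pure infiniteness in the following form. It is equivalent
to the original definition by \cite[Rem.~3.2(i)]{KS}, which rests on
the proof of \cite[Cor.~7.22]{KR}.

\begin{definition}\label{def:spi}
$A$ is \emph{strongly purely infinite} if for all $f_1,f_2\in A_+$,
$c\in A$ and $\varepsilon>0$ there are contractions $s,t\in A$ with
$$\|s^*f_1s-f_1\|<\varepsilon,\qquad \|t^*f_2t-f_2\|<\varepsilon,
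\qquad\|s^*ct\|<\varepsilon.$$
\end{definition}

The next lemma is a version of the matrix diagonalization of
\cite[Sec.~5]{KS}.

\begin{lem}\label{lem:diag}
Let $A$ be strongly purely infinite, let $f_1,\dots,f_n\in A_+$, let
$\mathcal C\subseteq A$ be finite and let $\varepsilon>0$. There are
contractions $d_1,\dots,d_n\in A$ with
$$\|d_j^*f_jd_j-f_j\|<\varepsilon\quad\text{for all }j,\qquad
\|d_i^*cd_j\|<\varepsilon\quad\text{for }i\neq j,\ c\in\mathcal C.$$
\end{lem}

\pf
Start with $d_1=\dots=d_n=1$ and run through the $N$ triples $(i,j,c)$
with $i\ne j$ and $c\in\mathcal C$. At $(i,j,c)$, apply Definition
\ref{def:spi} to $f_i$, $f_j$, $d_i^*cd_j$ and $\varepsilon/(N+1)$.
Then replace $d_i$ by $d_is$ and $d_j$ by $d_jt$. Since $s$ and $t$ are
contractions, the off-diagonal estimates from earlier steps persist.
Moreover
$$\|s^*d_i^*f_id_is-f_i\|\le\|d_i^*f_id_i-f_i\|+\|s^*f_is-f_i\|,$$
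and likewise for $j$. So each step adds less than $\varepsilon/(N+1)$
to the diagonal errors.
\qed

\begin{definition}[{\cite[Def.~4.2]{KS}}]
A set $\cF\subseteq A_+$ is a \emph{filling family} if, whenever a
hereditary \cst-subalgebra $D$ is not contained in a primitive ideal
$I$, some $z\in A$ satisfies $z^*z\in D$ and $zz^*\in\cF\setminus I$.
\end{definition}

Apply \cite[Lem.~4.1]{KS} with all three positive contractions equal to
$1$. It shows that for a filling family $\cF$ there are
$z_1,\dots,z_n,d\in A$ with
\begin{equation}\label{eq:fill}
z_jz_j^*\in\cF\quad\text{for all }j,\qquad
d^*\Bigl(\sum_jz_j^*z_j\Bigr)d=1.
\end{equation}

\section{The filling family of an element}\label{sec:fill}

For $a\in A$ put
$$\cF_a:=\{\,y^*ax\;;\ x,y\in A,\ y^*x=0\,\}\cap A_+.$$
Replacing $(x,y)$ by $(xr,yr)$ shows that $r^*\cF_ar\subseteq\cF_a$ for
all $r\in A$.

\begin{lem}\label{lem:filling}
If $a$ is nowhere scalar, then $\cF_a$ is a filling family, and $1$ is
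a finite sum of elements of $\cF_a$.
\end{lem}

\pf
Let $I$ be the kernel of an irreducible representation $\pi$. Since
$\pi(a)$ is not a scalar, there are orthogonal unit vectors $\xi,\eta$
with $\langle\pi(a)\xi,\eta\rangle\neq0$. Kadison's transitivity
theorem gives a selfadjoint $h\in A$ with $\pi(h)\xi=\xi$ and
$\pi(h)\eta=-\eta$. The element $w:=h_-ah_+$ satisfies
$$\langle\pi(w)\xi,\eta\rangle=\langle\pi(a)\xi,\eta\rangle\ne0.$$
With $x:=h_+$ and $y:=h_-w$ we have $y^*x=0$ and $y^*ax=w^*w$. Thus
$f:=w^*w$ lies in $\cF_a\setminus I$.

Now let $D\not\subseteq I$ be hereditary and choose
$b\in D_+\setminus I$. As $I$ is prime, $f^{1/2}rb\notin I$ for some
$r\in A$. Then $br^*frb$ lies in $D\cap\cF_a$ and not in $I$. Its
square root is the required element $z$, so $\cF_a$ is filling.

Take $z_1,\dots,z_n,d$ as in \eqref{eq:fill}. Put
$e:=\sum_jz_j^*z_j$ and
$$g_j:=(z_jd)^*(z_jz_j^*)(z_jd)=d^*(z_j^*z_j)^2d\in\cF_a,\qquad
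g:=\sum_jg_j.$$
Since $e^2\le n\sum_j(z_j^*z_j)^2$, we get
$$1=(d^*ed)^2\le\|d\|^2d^*e^2d\le n\|d\|^2g.$$
Hence $g$ is invertible. The elements $g^{-1/2}g_jg^{-1/2}\in\cF_a$ add
up to $1$.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:pair}.}\
Let $a$ be nowhere scalar. By Lemma \ref{lem:filling} we can write
$1=\sum_{j=1}^nf_j$, where $f_j=y_j^*ax_j\ge0$ and $y_j^*x_j=0$. Put
$$K:=\|a\|^2\Bigl(\sum_j\|x_j\|\Bigr)\Bigl(\sum_j\|y_j\|\Bigr),$$
and choose $\varepsilon>0$ with $2n^2\varepsilon(1+K)<1$. Apply Lemma
\ref{lem:diag} to $f_1,\dots,f_n$ and the set of all $y_i^*x_j$ and
$y_i^*ax_j$. The elements
$$x:=\sum_jx_jd_j,\qquad y:=\sum_jy_jd_j$$
then satisfy
$$\|y^*x\|\le n^2\varepsilon,\qquad\|y^*ax-1\|\le n^2\varepsilon,
\qquad\|y^*a^2x\|\le K.$$
Therefore the matrix
$$\begin{pmatrix}y^*a\\ y^*\end{pmatrix}
\begin{pmatrix}x&ax\end{pmatrix}
=\begin{pmatrix}y^*ax&y^*a^2x\\ y^*x&y^*ax\end{pmatrix}
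\quad\text{is within $2n^2\varepsilon$ of}\quad
\begin{pmatrix}1&y^*a^2x\\0&1\end{pmatrix}.$$
The last matrix has an inverse of norm at most $1+K$. So the product on
the left is invertible, and $(x\ \ ax)$ is left invertible.

Conversely, suppose that $a$ is a scalar $\lambda$ in a non-zero
quotient. There every row $(x\ \ ax)$ annihilates the column
$(\lambda,-1)^{\top}$, so no such row is left invertible. Left
invertibility is an open condition, and hence the nowhere scalar
elements form an open set.

For density, let $a\in A$, $\gamma>0$ and $0<\delta<1$. Lemma
\ref{lem:diag} gives contractions $d_1,d_2$ with
$$\|d_j^*d_j-1\|<\delta,\qquad\|d_2^*d_1\|<\delta,\qquad
\|d_2^*ad_1\|<\delta.$$
Put $b:=a+\gamma d_2d_1^*$, so that $\|b-a\|\le\gamma$. In every
non-zero quotient the element
$$d_2^*bd_1=d_2^*ad_1+\gamma(d_2^*d_2)(d_1^*d_1)$$
has norm at least $\gamma(1-\delta)^2-\delta$. In a quotient where $b$
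is scalar, its norm is at most $(\|a\|+\gamma)\delta$. For small
$\delta$ these bounds are incompatible, and then $b$ is nowhere scalar.
\qed

\begin{rem}
If $(x\ \ ax)$ is left invertible, then $lax=1$ for some $l\in A$.
Hence a simple unital algebra $A\ne\C$ in which all non-scalar elements
have independent pairs is purely infinite. Thus Theorem \ref{thm:pair}
fails for the simple properly infinite algebras that are not purely
infinite, constructed by R{\o}rdam \cite{Ror}.
\end{rem}

\section{Zero diagonals}\label{sec:hollow}

In this section we assume that $A$ contains two isometries with
orthogonal ranges, and hence a sequence $s_1,s_2,\dots$ of such
isometries. The assumption holds as soon as some element has an
independent pair: if $T\in M_{1,2}(A)$ is left invertible, take the
entries of $T(T^*T)^{-1/2}$.

We work with right $A$-modules and identify $A$ with $\End(A)$, acting
by left multiplication. Every $A^k$ is isomorphic to a direct summand
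of $A$.

\begin{definition}
A module $P$ is \emph{large} if each of $P$ and $A$ is isomorphic to a
direct summand of the other. An endomorphism of $P$ is
\emph{$n$-hollow} if all its diagonal entries vanish for some
decomposition of $P$ into $n$ large direct summands.
\end{definition}

Being $n$-hollow is invariant under similarity. Theorem
\ref{thm:hollow} says that $a$ is $6$-hollow.

\begin{lem}\label{lem:two}
Every element of $M_3(A)=\End(A^3)$ is the sum of a $3$-hollow and a
$2$-hollow element.
\end{lem}

\pf
Write $M:=M_3(A)$, with matrix units $e_{ij}$. Consider the column and
row
$$u:=(1,\,s_1,\,s_2)^{\top},\qquad v:=(1-s_1-s_2,\;1,\;1).$$
Since $vu=1$, the matrix $q:=uv$ is an idempotent. Its range $uA\cong A$
and its kernel $\ker v\cong A^2$ are large. Let $\cH$ be the sum of the
two linear spaces
$$\{t\in M\;;\ e_{ii}te_{ii}=0\text{ for }i=1,2,3\},\qquad
\{t\in M\;;\ qtq=(1-q)t(1-q)=0\}.$$
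We have to show that $\cH=M$.

The set $\mathcal B:=\{g\in M\;;\ [g,m]\in\cH\text{ for all }m\in M\}$
is a subalgebra, because
$$[gh,m]=[g,hm]+[h,mg].$$
It contains $q$ and the $e_{ii}$. So it contains all
$e_{ii}qe_{jj}=u_iv_je_{ij}$, and in particular
$$e_{12},\qquad e_{13},\qquad s_1e_{22},\qquad s_2e_{33}.$$
Thus for every $b\in A$ the space $\cH$ contains
$$[e_{1j},be_{j1}]=be_{11}-be_{jj}\quad(j=2,3),\qquad
[s_1,b]e_{22},\qquad[s_2,b]e_{33}.$$
It follows that $[s_i,b]e_{11}\in\cH$ for $i=1,2$. Now use the identity
of Pop \cite{Pop},
$$[s_1,bs_1^*]+[s_2,bs_2^*]=s_1bs_1^*+s_2bs_2^*-2b.$$
The map $b\mapsto s_1bs_1^*+s_2bs_2^*$ is contractive, so the right
side runs through all of $A$ by the Neumann series. Hence
$Ae_{11}\subseteq\cH$, and then $\cH$ contains all diagonal matrices.
It contains the off-diagonal ones by definition.
\qed

\begin{lem}\label{lem:move}
Let $P$ and $C$ be modules, and let $\iota\colon C\to P$ and
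$\rho\colon P\to C$ be module maps with $\rho\iota=1$. Consider an
endomorphism
$$b=\begin{pmatrix}0&b_{12}&b_{13}\\1&b_{22}&b_{23}\\
0&b_{32}&b_{33}\end{pmatrix}$$
of $P\oplus P\oplus C$, and put $z:=b_{22}+\iota b_{33}\rho$. For every
$t\in\End(P)$, the matrix $b$ is similar to a matrix with diagonal
$(t,\,z-t,\,0)$.
\end{lem}

\pf
Put
$$G_1:=\begin{pmatrix}1&t&b_{23}-\iota\\0&1&0\\0&0&1\end{pmatrix},
\qquad
G_2:=\begin{pmatrix}1&0&0\\0&1&0\\0&-b_{33}\rho&1\end{pmatrix}.$$
Direct multiplication gives
$$G_1bG_1^{-1}=\begin{pmatrix}t&*&*\\1&b_{22}-t&\iota\\
0&b_{32}&b_{33}\end{pmatrix}.$$
Conjugation by $G_2$ leaves the first diagonal entry unchanged. It
turns the second into $b_{22}-t+\iota b_{33}\rho=z-t$ and the third
into $b_{33}-b_{33}\rho\iota=0$.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:hollow}.}\
The left invertible row $(x\ \ ax)$ is a split monomorphism
$A\oplus A\to A$. Let $S:=s_1A\oplus s_2A\oplus s_3A\cong A^3$. This is
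a direct summand of $A$, with a complement that has $s_4A\cong A$ as a
direct summand. Hence
$$A=xS\oplus axS\oplus C$$
with $C$ large. Identify $xS$ with $P:=A^3$, and identify $axS$ with
$P$ by means of the isomorphism $a\colon xS\to axS$. Then $a$ has the
form of the matrix $b$ in Lemma \ref{lem:move}. The maps $\iota$ and
$\rho$ exist because $C$ is a direct summand of $A$, and hence of $P$.

Let $z\in\End(P)=M_3(A)$ be as in that lemma. By Lemma \ref{lem:two}
there is a $3$-hollow $t$ such that $z-t$ is $2$-hollow. So $a$ is
similar to a matrix with diagonal $(t,z-t,0)$. Splitting the two copies
of $P$ accordingly, we see that $a$ is $6$-hollow. Let $e_1,\dots,e_6$
be the idempotents of the resulting decomposition of $A$.
\qed

\section{Values of polynomials}\label{sec:values}

A polynomial in $X_1,\dots,X_k,Y$ that is linear in $Y$ has the form
\begin{equation}\label{eq:f}
f=\sum_{u,v}\alpha_{u,v}\,uYv,
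\end{equation}
where $u,v$ are words in $X_1,\dots,X_k$, possibly empty. For tuples
$d\in(M_r)^k$ and $d'\in(M_{r'})^k$ of complex matrices, define a
linear map on the complex $r\times r'$ matrices by
$$L_{d,d'}(y):=\sum_{u,v}\alpha_{u,v}\,u(d)\,y\,v(d').$$

\begin{lem}\label{lem:generic}
If $f\neq0$ and $r,r'\ge\deg f$, then $\det L_{d,d'}$ is a non-zero
polynomial in the entries of $d$ and $d'$.
\end{lem}

\pf
We restrict to weighted cyclic shifts with indeterminate weights
$\xi_{i,l}$ and $\eta_{i,l'}$, where $l\in\Z/r$ and $l'\in\Z/r'$. On
the standard basis vectors they act by
$$d_i\,\epsilon_l=\xi_{i,l}\,\epsilon_{l+1},\qquad
\epsilon_{l'}^{\top}d'_i=\eta_{i,l'}\,\epsilon_{l'+1}^{\top}.$$
For a word $u=X_{i_p}\cdots X_{i_1}$ we have
$$u(d)\,\epsilon_l=
\xi_{i_1,l}\,\xi_{i_2,l+1}\cdots\xi_{i_p,l+p-1}\;\epsilon_{l+p}.$$
For fixed $l$ and $p\le r$ this monomial determines $u$. The same holds
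for $\epsilon_{l'}^{\top}v(d')$.

Let $(p,q)$ be lexicographically largest among the pairs of lengths
$(|u|,|v|)$ with $\alpha_{u,v}\ne0$. Let $L^{p,q}$ be the sum of the
terms of $L_{d,d'}$ with these lengths. It maps each matrix unit
$e_{l,l'}$ to $e_{l+p,\,l'+q}$ times a polynomial in $\xi,\eta$. This
polynomial is non-zero, because different pairs $(u,v)$ contribute
different monomials. Hence $\det L^{p,q}\neq0$. Finally, $\det L^{p,q}$
is the component of $\det L_{d,d'}$ of bidegree $(prr',qrr')$ in
$(\xi,\eta)$.
\qed

\begin{lem}\label{lem:divide}
Let $A$ be as in Section \ref{sec:hollow} and let $P$ be a large
module. There is a module $R$ with $P\cong R^r\oplus P^{r+1}$ for all
$r\ge1$.
\end{lem}

\pf
The module $P\oplus P$ is isomorphic to a direct summand of
$A\oplus A$, hence of $A$, hence of $P$. So $P\cong P\oplus(P\oplus R)$
for some $R$. Iterating gives $P\cong P\oplus(P\oplus R)^r$.
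\qed

\medskip
The argument for the second assertion below follows the use of
triangular matrices by Bre\v{s}ar and \v{S}emrl \cite{BS}.

\begin{prop}\label{prop:values}
Suppose that an element $a$ of a unital \cst-algebra $A$ has an
independent pair. Then $a\in f(A)$ for every $f\ne0$ as in
\eqref{eq:f}, and $a\in g(A)-g(A)$ for every non-constant polynomial
$g$.
\end{prop}

\pf
Fix $r>\max(\deg f,\deg g)$. By Theorem \ref{thm:hollow} and Lemma
\ref{lem:divide} there is a decomposition
$$A\cong\bigoplus_{i=1}^{12}Q_i^{\,r_i},\qquad r_i\in\{r,r+1\},$$
for which the twelve diagonal blocks of $a$ vanish. Given tuples
$d^{(i)}$ of complex $r_i\times r_i$ matrices, let $d$ be the block
diagonal tuple $\bigoplus_id^{(i)}\otimes1_{Q_i}$ in $A$. The $(i,j)$
block of $A$ is
$$\Hom(Q_j^{\,r_j},Q_i^{\,r_i})
=M_{r_i,r_j}(\C)\otimes\Hom(Q_j,Q_i).$$
The linear map $y\mapsto f(d,y)$ preserves this block and acts on it as
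$L_{d^{(i)},d^{(j)}}\otimes\mathrm{id}$.

By Lemma \ref{lem:generic}, the product
$\prod_{i\ne j}\det L_{d^{(i)},d^{(j)}}$ is a non-zero polynomial.
Choose the $d^{(i)}$ so that it does not vanish. Then $y\mapsto f(d,y)$
is bijective on every off-diagonal block, and hence $a=f(d,y)$ for some
$y\in A$.

For the second assertion let $g_m$ be the homogeneous part of $g$ of
top degree $m\ge1$. Lemma \ref{lem:generic}, applied to $g_mY$, gives
tuples $c^{(i)}$ of size $r_i$ with $g_m(c^{(i)})$ invertible. We have
$t^{-m}g(tc^{(i)})\to g_m(c^{(i)})$ as $t\to\infty$. So we can choose
$t_1,\dots,t_{12}$ successively such that the matrices
$\Lambda_i:=g(t_ic^{(i)})$ have pairwise disjoint spectra. Then
$\Lambda:=\bigoplus_i\Lambda_i\otimes1_{Q_i}$ lies in $g(A)$.

Write $a=a'+a''$ with $a'$ strictly upper and $a''$ strictly lower
block triangular. For $i\neq j$ the map
$y\mapsto\Lambda_iy-y\Lambda_j$ is bijective on the $(i,j)$ block.
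Therefore $a'$ can be removed from $\Lambda+a'$ by unipotent
similarities, one superdiagonal at a time. The same applies to
$\Lambda-a''$. Both elements lie in $g(A)$, and their difference is
$a$.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:values}.}\
Let $N$ be the set of nowhere scalar elements. Theorem \ref{thm:pair}
and Proposition \ref{prop:values} give (ii) and the inclusion
$N\subseteq f(A)$. For each $b\in A$ the open dense sets $N$ and $b-N$
meet, so $N+N=A$. This proves (i).

Taking $f=XY-YX$, we see that the open set $N$ consists of commutators.
If $a\notin N$, then $a$ is a scalar $\lambda$ in some non-zero
quotient. By the theorem of Wintner and Wielandt, $a+\mu1$ is not a
commutator for any $\mu\neq-\lambda$. Thus $a$ is not an interior point
of the set of commutators, which proves (iii).
\qed

\begin{cor}\label{cor:BH}
Let $H$ be a separable infinite-dimensional Hilbert space. Every
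operator $a\in\mathcal L(H)$ that is not a scalar plus a compact
operator is a value of every non-zero multilinear polynomial on
$\mathcal L(H)$.
\end{cor}

\pf
The Calkin algebra is simple and purely infinite. By Theorem
\ref{thm:pair} there is $x\in\mathcal L(H)$ such that
$T:=(x\ \ ax)\colon H\oplus H\to H$ is left invertible modulo compact
operators. Then $T$ is bounded below on the orthogonal complement of
$V\oplus V$, for some finite-dimensional $V\subseteq H$. Let $w$ be an
isometry of $H$ with range $V^\perp$. The row $(xw\ \ axw)$ is bounded
below, hence left invertible, and Proposition \ref{prop:values}
applies.
\qed

\section{Simple algebras and examples}\label{sec:simple}

In a simple algebra it only remains to consider the scalars. The
following computation with clock and shift matrices is elementary, and
we claim no novelty for it.

\begin{lem}\label{lem:identity}
Let $f$ be multilinear in $X_1,\dots,X_m$ and not a sum of commutators
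of polynomials. Then $1\in f(M_r)$ for all $r\ge m$.
\end{lem}

\pf
For a permutation $\sigma$ of $\{1,\dots,m-1\}$, let $\beta_\sigma$ be
the sum of the coefficients in $f$ of all cyclic rotations of the word
$X_{\sigma(1)}\cdots X_{\sigma(m-1)}X_m$. Two rotations of a word differ
by a commutator, so some $\beta_\sigma$ is non-zero.

Let $\zeta:=e^{2\pi i/r}$, and let $U,W\in M_r$ be unitaries with
$WU=\zeta UW$ and $W^r=1$. For $b\in(\Z/r)^{m-1}$ put
$$x_k:=UW^{b_k}\quad(k<m),\qquad
x_m:=\bigl(U^{m-1}W^{b_1+\dots+b_{m-1}}\bigr)^{-1}.$$
Then
$$x_{\sigma(1)}\cdots x_{\sigma(m-1)}x_m=\chi_\sigma(b)\,1,\qquad
\chi_\sigma(b):=\zeta^{\sum_l(m-1-l)\,b_{\sigma(l)}}.$$
The rotations of this product are conjugate to it, so they equal the
same scalar. Thus
$$f(x_1,\dots,x_m)=\sum_\sigma\beta_\sigma\chi_\sigma(b)\,1.$$
Since $r\ge m$, the $\chi_\sigma$ are distinct characters of
$(\Z/r)^{m-1}$, and hence linearly independent. So the sum is non-zero
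for some $b$. Rescaling $x_1$ gives the value $1$.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:simple}.}\
The algebra $A$ is strongly purely infinite, see \cite{BK} and
\cite[Rem.~3.2(iii)]{KS}. By Theorem \ref{thm:values}(i), $f(A)$
contains $A\setminus\C1$. By multilinearity it contains $0$ and is
invariant under multiplication by scalars. So the first case occurs if
$1\in f(A)$, and the second occurs otherwise.

If $f$ is a commutator of polynomials, then $1\notin f(A)$ by the
theorem of Wintner and Wielandt. Suppose that $f$ has degree $m$ and is
not a sum of commutators. Lemma \ref{lem:divide} with $P=A$ gives a
unital algebra homomorphism $M_m\oplus M_{m+1}\to A$. Hence $1\in f(A)$
by Lemma \ref{lem:identity}.
\qed

\begin{ex}\label{ex:sum}
A sum of commutators can fall under the first case of Theorem
\ref{thm:simple}, although its values on matrices have trace zero. Let
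$$f:=[X_1X_2,X_3]+[X_1X_3,X_2].$$
For isometries $s_1,s_2\in A$ with orthogonal ranges put
$c:=s_1s_2+s_2s_1$. Then $c^*c=2$, $c^*s_1=s_2^*$ and $c^*s_2=s_1^*$.
Therefore
$$f\bigl(\tfrac12zc^*,\,s_1,\,s_2\bigr)
=z-\tfrac12\bigl(s_1zs_1^*+s_2zs_2^*\bigr)\qquad(z\in A).$$
The right side is a bijective function of $z$, so $f(A)=A$.
\end{ex}

\begin{ex}\label{ex:popa}
In Theorem \ref{thm:values}(i) it is not enough to exclude
\emph{non-zero} scalars in the simple quotients. This follows from an
inequality of Popa \cite{Popa}, see also \cite{Tao}: if
$\|[x,y]-1\|\le\varepsilon$, then
$\|x\|\,\|y\|\ge\frac12\log(1/\varepsilon)$.

Let $A:=C([0,1],\Oinf)$, take a projection $p\ne0,1$ in $\Oinf$, and
put
$$a(0):=0,\qquad a(t):=t\,\bigl(1+e^{-1/t^2}p\bigr)\quad(0<t\le1).$$
The simple quotients of $A$ are the point evaluations, and no $a(t)$ is
a non-zero scalar. If $a=[x,y]$, then Popa's inequality for $x(t)/t$
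and $y(t)$ gives $\|x\|\,\|y\|\ge1/(2t)$ for all $t\in(0,1]$. This is
impossible, so $a$ is not a commutator.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BK} E.~Blanchard and E.~Kirchberg,
\emph{Non-simple purely infinite \cst-algebras: the Hausdorff case},
J. Funct. Anal. \textbf{207} (2004), 461--513.

\bibitem{Br} M.~Bre\v{s}ar,
\emph{Commutators and images of noncommutative polynomials},
Adv. Math. \textbf{374} (2020), 107346.

\bibitem{BS} M.~Bre\v{s}ar and P.~\v{S}emrl,
\emph{The Waring problem for matrix algebras},
Israel J. Math. \textbf{253} (2023), 381--405.

\bibitem{BP1} A.~Brown and C.~Pearcy,
\emph{Structure of commutators of operators},
Ann. of Math. \textbf{82} (1965), 112--127.

\bibitem{BP2} A.~Brown and C.~Pearcy,
\emph{Commutators in factors of type III},
Canad. J. Math. \textbf{18} (1966), 1152--1160.

\bibitem{CM} L.~Cui and M.~Ma,
\emph{Single commutators in \cst-algebras}, arXiv:2609.14585.

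\bibitem{Fi} P.~A.~Fillmore,
\emph{On similarity and the diagonal of a matrix},
Amer. Math. Monthly \textbf{76} (1969), 167--169.

\bibitem{Ha} H.~Halpern,
\emph{Commutators in properly infinite von Neumann algebras},
Trans. Amer. Math. Soc. \textbf{139} (1969), 55--73.

\bibitem{KMRY} A.~Kanel-Belov, S.~Malev, L.~Rowen and R.~Yavich,
\emph{Evaluations of noncommutative polynomials on algebras: methods
and problems, and the L'vov--Kaplansky conjecture},
SIGMA \textbf{16} (2020), 071.

\bibitem{KR} E.~Kirchberg and M.~R{\o}rdam,
\emph{Infinite non-simple \cst-algebras: absorbing the Cuntz algebra
$\Oinf$}, Adv. Math. \textbf{167} (2002), 195--264.

\bibitem{KS} E.~Kirchberg and A.~Sierakowski,
\emph{Filling families and strong pure infiniteness}, arXiv:1503.08519.

\bibitem{OAI} OpenAI,
\emph{Weak pure infiniteness and $\Oinf$ absorption},
preprint, September 2026, github.com/openai/math.

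\bibitem{Pop} C.~Pop,
\emph{Finite sums of commutators},
Proc. Amer. Math. Soc. \textbf{130} (2002), 3039--3041.

\bibitem{Popa} S.~Popa,
\emph{On commutators in properly infinite W*-algebras},
in: Invariant subspaces and other topics, Oper. Theory Adv. Appl.
\textbf{6}, Birkh\"auser, 1982, 195--207.

\bibitem{Ro} L.~Robert,
\emph{On the Lie ideals of \cst-algebras},
J. Operator Theory \textbf{75} (2016), 387--408.

\bibitem{Ror} M.~R{\o}rdam,
\emph{A simple \cst-algebra with a finite and an infinite projection},
Acta Math. \textbf{191} (2003), 109--142.

\bibitem{Tao} T.~Tao,
\emph{Commutators close to the identity},
J. Operator Theory \textbf{82} (2019), 369--382.

\bibitem{Vi} D.~Vitas,
\emph{Multilinear polynomials are surjective on algebras with
surjective inner derivations},
J. Algebra \textbf{565} (2021), 255--281.

\bibitem{Wie} H.~Wielandt,
\emph{\"Uber die Unbeschr\"anktheit der Operatoren der
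Quantenmechanik}, Math. Ann. \textbf{121} (1949), 21.

\end{thebibliography}

\end{document}
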